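# The Leading Violation of Lyapunov Exponent Pairing for a Dilute Gas under Shear in the Thermodynamic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a dilute gas of hard particles obeying the SLLOD equations with shear rate $\gamma$ and constant friction $\alpha$. Panja and van Zon argued that its Lyapunov exponents pair to $-\alpha$ up to terms of order $\gamma^4$, without determining whether such terms occur. We calculate the leading term for the outermost pair, at infinite time and in the thermodynamic limit, within the established kinetic theory of the largest exponent. For hard disks with collision frequency $\bar\nu$ we obtain $\lambda_{\max}+\lambda_{\min}+\alpha=-\kappa\alpha\gamma^2/\bar\nu^2$ to leading order, with $\kappa$ an explicit equilibrium integral. For identical disks $\kappa\approx0.018$. For a gas containing one large disk the integrand is known in closed form, and we prove that $\kappa>0$. For a light sphere in a three-dimensional gas, $\kappa=4/(3\pi)$. The fourth-order bound is therefore attained, and the violation is caused by the vorticity of the flow.

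## I. INTRODUCTION

In non-equilibrium molecular dynamics, a steady shear flow is usually produced by the SLLOD equations and a thermostat. The sum of all Lyapunov exponents of such a system determines its viscosity. Early simulations suggested that the exponents also form pairs with a common sum, a property called the conjugate pairing rule (CPR). Evans, Cohen and Morriss used this to obtain the viscosity from the largest and smallest exponents alone [1].

The CPR was proved for Hamiltonian systems with constant damping [2], and for isokinetic systems driven by locally conservative forces [3]. It was found numerically to fail in a thermostatted billiard with a magnetic field [4]. None of these results covers the SLLOD equations.

For a dilute hard-sphere gas, Panja and van Zon [5] compared the tangent dynamics with a dynamics that pairs exactly. They estimated the difference over a mean free time and concluded that the deviation from the CPR is at most of order $\gamma^4$. They also reported that kinetic theory gives the same bound for the outermost pair, but gave neither the coefficient nor its sign. On the other side, Morriss found no deviation within numerical precision [6]. Taniguchi and Morriss derived exact pairing in the thermodynamic limit for a model with white-noise interactions [7].

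In this paper we calculate the deviation in the steady state of the dilute gas. For identical hard disks the result is

$$
\lambda_{\max}+\lambda_{\min}=-\alpha\left[1+\kappa\tilde\gamma^2+O(\tilde\gamma^4)\right],\qquad \tilde\gamma=\gamma/\bar\nu,\qquad \kappa\approx0.018. \tag{1.1}
$$

The limits of infinite time, infinite particle number and low density are taken in that order, at fixed $\tilde\gamma$. Since $\alpha\propto\gamma^2$, the violation is of exactly fourth order.

Our derivation rests on the kinetic theory of van Zon and van Beijeren for the largest exponent under shear [8], and on the Chapman–Enskog expansion. It has the status of a kinetic calculation of a transport coefficient, and is not a rigorous theorem about the deterministic gas. The two assumptions are stated in Sec. III B.

In Sec. II we express the deviation exactly as a difference of two exponents on the same trajectory. In Sec. III we evaluate this difference for hard disks at arbitrary shear rate. In Sec. IV we derive the formula for $\kappa$, give a criterion for its sign, and treat three gases. Section V contains a discussion, and the Appendix contains the polynomial calculations.

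## II. THE SLLOD EQUATIONS AND THEIR TANGENT DYNAMICS

### A. Equations of Motion

Consider $N$ hard particles of unit mass and diameter $\sigma$ in $d$ dimensions, with Lees–Edwards boundary conditions. Collisions are elastic. Between collisions, the position and laboratory velocity of each particle obey

$$
\dot{\mathbf r}=\mathbf v,\qquad \dot{\mathbf v}=-\alpha(\mathbf v-\gamma\,\mathsf c\,\mathbf r),\qquad \mathsf c=\hat{\mathbf x}\hat{\mathbf y}. \tag{2.1}
$$

Because $\mathsf c^2=0$, the peculiar velocity $\mathbf p=\mathbf v-\gamma\mathsf c\mathbf r$ satisfies

$$
\dot{\mathbf p}=-(\gamma\mathsf c+\alpha)\mathbf p. \tag{2.2}
$$

We choose the constant $\alpha$ so that the steady temperature is $k_BT=1$. Energy balance then gives $\alpha=\eta\gamma^2/(dn)$, where $\eta$ is the viscosity and $n$ the number density. We write $\tilde n=n\sigma^d$, and $\bar\nu$ for the mean collision frequency in equilibrium.

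### B. Lyapunov Exponents

During a flight, the deviation of each particle obeys

$$
\delta\ddot{\mathbf r}+\alpha\,\delta\dot{\mathbf r}=\alpha\gamma\,\mathsf c\,\delta\mathbf r. \tag{2.3}
$$

At a collision, the $2dN$-dimensional tangent vector is multiplied by a matrix $\mathsf M$. This matrix is symplectic, $\mathsf M^{\rm T}\mathsf J\mathsf M=\mathsf J$, for all $\alpha$ and $\gamma$ [5].

Let $\mathsf L(t)$ be the resulting propagator. The Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_{2dN}$ are the exponential growth rates of its singular values. The deviations from the CPR are

$$
\Delta_i=\lambda_i+\lambda_{2dN+1-i}+\alpha. \tag{2.4}
$$

### C. An Exact Expression for the Deviation from the CPR

Define a second propagator $\mathsf L^\sharp(t)$ along the same trajectory. It has the same collision matrices, but $\mathsf c$ is replaced by $\mathsf c^{\rm T}$ in Eq. (2.3). For one solution of each kind, put

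$$
\omega=\sum_{j=1}^N\left(\delta\mathbf r_j^\sharp\cdot\delta\mathbf v_j-\delta\mathbf v_j^\sharp\cdot\delta\mathbf r_j\right).
$$

Collisions leave $\omega$ unchanged. During flights the terms containing $\mathsf c$ cancel, and $\dot\omega=-\alpha\omega$. Hence

$$
(\mathsf L^\sharp)^{\rm T}\mathsf J\,\mathsf L=e^{-\alpha t}\mathsf J .
$$

Since $\mathsf J$ is orthogonal, the singular values of $\mathsf L^\sharp$ are $e^{-\alpha t}$ times the reciprocals of those of $\mathsf L$. Its exponents are therefore $\lambda_i^\sharp=-\alpha-\lambda_{2dN+1-i}$, and

$$
\Delta_i=\lambda_i-\lambda_i^\sharp. \tag{2.5}
$$

This holds at any density, shear rate and $N$. For unequal masses, one weights the terms of $\omega$ by the masses.

Equation (2.5) is the adjoint form of the usual pairing argument [2], and we use it only as a tool. It turns $\Delta_1$ into a difference of two *largest* exponents with identical collision statistics. The large contributions to these exponents will cancel exactly.

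## III. THE OUTERMOST PAIR IN THE THERMODYNAMIC LIMIT

### A. Growth along a Chain of Collisions

We take $d=2$ until Sec. IV F, and recall the low-density tangent dynamics of Ref. [8]. After a flight of duration $\tau$, Eq. (2.3) gives

$$
\delta\mathbf r(\tau)=\frac{1-e^{-\alpha\tau}}{\alpha}\,(1+\epsilon\,\mathsf c)\,\delta\mathbf v(0),\qquad
\epsilon=\gamma\tau\coth\frac{\alpha\tau}{2}-\frac{2\gamma}{\alpha}=\frac{\alpha\gamma\tau^2}{6}+O(\alpha^3\gamma). \tag{3.1}
$$

The omitted terms, proportional to $\delta\mathbf r(0)$, are smaller by a factor $\tilde n$.

Suppose the disk now collides with a partner whose deviation is negligible. Let $\mathbf g$ and $\mathbf g'$ be the relative velocities before and after the collision, and $\theta$ the angle of incidence. The subscript $\perp$ denotes a counterclockwise quarter turn.

The impact parameter $\sigma\sin\theta$ is displaced by $\hat{\mathbf g}_\perp\cdot\delta\mathbf r$, and the scattering angle changes by $2\delta\theta$. To leading order in $\tilde n$, the two disks therefore leave with deviations

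$$
\delta\mathbf v'=\pm\frac{|\mathbf g|}{\sigma\cos\theta}\,(\hat{\mathbf g}_\perp\cdot\delta\mathbf r)\,\hat{\mathbf g}'_\perp. \tag{3.2}
$$

Each flight is thus associated with two directions. Let $\phi_1$ be the polar angle of the outgoing relative velocity in the collision that starts it. Let $\phi_2$ be that of the incoming relative velocity in the collision that ends it, and set $\Theta=\phi_2-\phi_1$.

By Eqs. (3.1) and (3.2), the flight and its final collision multiply $|\delta\mathbf v|$ by $\mathcal A/\tilde n$ for $\mathsf L$, and by $\mathcal A^\sharp/\tilde n$ for $\mathsf L^\sharp$, where

$$
\mathcal A=B\,|\cos\Theta-\epsilon\sin\phi_2\cos\phi_1|,\qquad
\mathcal A^\sharp=B\,|\cos\Theta-\epsilon\cos\phi_2\sin\phi_1|. \tag{3.3}
$$

The common factor $B=\tilde n|\mathbf g|(1-e^{-\alpha\tau})/(\alpha\sigma\cos\theta)$ is of order one.

### B. The Front Formula

A large deviation is passed to both disks at every collision, so it spreads along a tree. Under molecular chaos, the partners are drawn from the steady solution of the Boltzmann equation, weighted by the collision rate. The two outgoing disks then continue independently.

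For a branch that has $m$ collisions up to time $t$, let $\mathcal A_1,\dots,\mathcal A_m$ be its factors. Define

$$
\Lambda(z,s)=\lim_{t\to\infty}\frac1t\ln\mathbb E\sum_{\rm branches}z^m\prod_{j=1}^m\mathcal A_j^{\,s}. \tag{3.4}
$$

We make two assumptions.

**(A1)** For $N\to\infty$ at low density, the largest exponent is the speed of the pulled front formed by the values of $\ln|\delta\mathbf v|$. This is the kinetic theory introduced in Ref. [9] and developed for the sheared gas in Ref. [8]. In the form familiar from branching random walks [10], it reads

$$
\lambda_1=\min_{s>0}\frac{\Lambda(\tilde n^{-s},s)}{s}. \tag{3.5}
$$

The theory applies equally to $\lambda_1^\sharp$, with $\mathcal A^\sharp$ in place of $\mathcal A$.

**(A2)** The steady velocity distribution, and the leading eigenvalue and eigenfunctions of the kinetic equation behind Eq. (3.4), have regular expansions in $s$ and in the velocity gradient. The coefficients are smooth in the velocities. This is the usual assumption of Chapman–Enskog perturbation theory. Reference [5] likewise assumes a power series in $\gamma$.

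### C. The Deviation at Arbitrary Shear Rate

Put $\ell=\ln(1/\tilde n)$ and $s=(\ln z)/\ell$. Expanding Eq. (3.5) for large $\ell$ gives

$$
\lambda_1=\ell\,\min_{z>1}\frac{\Lambda(z,0)}{\ln z}+\partial_s\Lambda(z,0)+O(1/\ell). \tag{3.6}
$$

From now on $z$ denotes the minimizer, and $\Lambda=\Lambda(z,0)$.

For a quantity $f$ attached to a flight, define its weighted average per unit time by

$$
\langle\!\langle f\rangle\!\rangle=\lim_{t\to\infty}\frac1t\,
\frac{\mathbb E\sum_{\rm branches}z^m\sum_{j=1}^m f_j}{\mathbb E\sum_{\rm branches}z^m}. \tag{3.7}
$$

Differentiating Eq. (3.4) shows that $\partial_s\Lambda(z,0)=\langle\!\langle\ln\mathcal A\rangle\!\rangle$.

Neither the first term of Eq. (3.6) nor the weights in Eq. (3.7) involve $\mathcal A$, so they are the same for $\mathsf L$ and $\mathsf L^\sharp$. The term proportional to $\ell$ therefore cancels in Eq. (2.5), as does $B$. In the low-density limit we obtain

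$$
\Delta_1=\left\langle\!\!\left\langle\,\ln\left|\frac{\cos\Theta-\epsilon\sin\phi_2\cos\phi_1}{\cos\Theta-\epsilon\cos\phi_2\sin\phi_1}\right|\,\right\rangle\!\!\right\rangle. \tag{3.8}
$$

No expansion in the shear rate has been made so far.

## IV. THE DEVIATION FROM THE CPR AT SMALL SHEAR RATE

We now use units in which $\bar\nu=1$.

### A. The Role of the Vorticity

At fixed $\phi_1$, the numerator and denominator in Eq. (3.8) each have the form $\rho\cos(\phi_2-\phi')$, with $\rho$ and $\phi'$ analytic in $\epsilon$. Averaging their logarithms over a smooth distribution of $\phi_2$ thus gives smooth functions of $\epsilon$.

The linear term of the difference is the principal-value average of $-\epsilon\tan\Theta$. Since $\epsilon=O(\gamma^3)$,

$$
\Delta_1=-\frac{\alpha\gamma}{6}\,F+O(\gamma^6),\qquad F=\langle\!\langle\tau^2\tan\Theta\rangle\!\rangle. \tag{4.1}
$$

To find $F$, replace $\gamma\mathsf c$ in Eq. (2.2) by

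$$
\tfrac12\gamma_1(\mathsf c+\mathsf c^{\rm T})+\tfrac12\gamma_2(\mathsf c-\mathsf c^{\rm T}),
$$

with $\alpha$ again adjusted to keep the temperature fixed. The first term is a strain and the second a rotation. Shear flow corresponds to $\gamma_1=\gamma_2=\gamma$.

A quarter turn of the axes reverses $\gamma_1$ and preserves $\gamma_2$ and $\Theta$. The reflection $x\leftrightarrow y$ preserves $\gamma_1$ and reverses $\gamma_2$ and $\Theta$. Hence $F$ is even in $\gamma_1$ and odd in $\gamma_2$, and

$$
F(\gamma,\gamma)=F(0,\gamma)+O(\gamma^3). \tag{4.2}
$$

The problem with $\gamma_1=0$ can be solved exactly. All peculiar velocities rotate counterclockwise at angular velocity $\gamma/2$. There is no heating, so $\alpha=0$ and the Maxwellian is stationary. In axes that rotate with the velocities, the collision tree is exactly the equilibrium tree.

The angle $\Theta$ compares directions at two different times. It therefore becomes

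$$
\Theta=\Theta_0+\gamma\tau/2, \tag{4.3}
$$

where $\Theta_0$, $\tau$ and the branch weights have their joint equilibrium distribution. In particular, the Chapman–Enskog correction to the velocity distribution is not needed.

### B. The Coefficient as an Equilibrium Integral

Let $M(\mathbf v)=e^{-v^2/2}/(2\pi)$, and let $\langle\cdot\rangle$ denote the average with $M$. For a function $h$, let $H(\mathbf v,\mathbf u)$ be the average of $h(\mathbf v')+h(\mathbf u')$ over the impact parameter of a collision $(\mathbf v,\mathbf u)\to(\mathbf v',\mathbf u')$. Define

$$
\nu(v)=\frac1{\sqrt\pi}\int d\mathbf u\,M(\mathbf u)|\mathbf v-\mathbf u|,\qquad
(Kh)(\mathbf v)=\frac1{\sqrt\pi}\int d\mathbf u\,M(\mathbf u)|\mathbf v-\mathbf u|\,H. \tag{4.4}
$$

The expected value of $\sum z^m$, as a function of the initial velocity, evolves with the operator $zK-\nu$. By detailed balance this operator is symmetric with respect to $M$. Its largest eigenvalue is $\Lambda$, with a positive, isotropic eigenfunction:

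$$
(\Lambda+\nu)\,h=z\,Kh. \tag{4.5}
$$

Since $d\Lambda/dz=\langle hKh\rangle/\langle h^2\rangle$, the minimum in Eq. (3.6) is fixed by

$$
z(1-\ln z)=\langle\nu h^2\rangle/\langle hKh\rangle. \tag{4.6}
$$

We next resolve $Kh$ according to the angle $\varphi$, taken modulo $\pi$, between $\mathbf v$ and $\mathbf g=\mathbf v-\mathbf u$. In axes along and across $\mathbf g$, we have $\mathbf v=(a,b)$ and $\mathbf u=(\xi,b)$, with $a=v\cos\varphi$ and $b=v\sin\varphi$. Also $d\mathbf u=|a-\xi|\,d\xi\,d\varphi$. It follows that $Kh=\int_0^\pi q\,d\varphi/\pi$, where

$$
q(v,\varphi)=\frac{e^{-b^2/2}}{\sqrt2}\int\frac{d\xi}{\sqrt{2\pi}}\,e^{-\xi^2/2}(a-\xi)^2H
=q_0(v)+2\sum_{k\ge1}q_k(v)\cos2k\varphi. \tag{4.7}
$$

The weighted density of branch ends at time $t_1$ is asymptotically proportional to $Mh\,e^{\Lambda t_1}$. The expected weight of the continuation up to time $t$ is proportional to $h\,e^{\Lambda(t-t_1)}$. Their product integrates to $\langle h^2\rangle e^{\Lambda t}$, which supplies the denominator of Eq. (3.7).

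A flight that starts at $t_1$, with velocity $\mathbf v$ and duration $\tau$, carries three factors:

1. Its production, with outgoing relative velocity at angle $\varphi_1$ from $\mathbf v$, gives $zMq(v,\varphi_1)e^{\Lambda t_1}$. Here we use detailed balance for the inverse collision.
2. Survival without collision gives $e^{-\nu\tau}$.
3. Its final collision at angle $\varphi_2$, together with the continuation, gives $zq(v,\varphi_2)e^{\Lambda(t-t_1-\tau)}$.

Thus $\Theta_0=\varphi_2-\varphi_1$, and in equilibrium

$$
\langle\!\langle f\rangle\!\rangle=\frac{z^2}{\langle h^2\rangle}\int d\mathbf v\,M\int_0^\infty d\tau\,e^{-(\Lambda+\nu)\tau}
\int_0^\pi\!\!\int_0^\pi\frac{d\varphi_1d\varphi_2}{\pi^2}\,q(v,\varphi_1)q(v,\varphi_2)\,f. \tag{4.8}
$$

As a check, Eq. (4.5) gives $\langle\!\langle\tau\rangle\!\rangle=1$, as it must.

As a principal-value distribution, $\tan\Theta=2\sum_{k\ge1}(-1)^{k+1}\sin2k\Theta$. With Eq. (4.3), the angular integral of $\tan\Theta$ in Eq. (4.8) is therefore

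$$
2\sum_{k\ge1}(-1)^{k+1}q_k^2\sin k\gamma\tau=\frac{\gamma\tau}{2}\,Q(v)+O(\gamma^3),
$$

where

$$
Q(v)=4\sum_{k\ge1}(-1)^{k+1}k\,q_k(v)^2. \tag{4.9}
$$

The remaining integral over $\tau$ is $\int_0^\infty\tau^3e^{-(\Lambda+\nu)\tau}d\tau=6/(\Lambda+\nu)^4$. Inserting this in Eqs. (4.1) and (4.2), we obtain our main result:

$$
\boxed{\;\Delta_1=-\kappa\,\alpha\tilde\gamma^2\left[1+O(\tilde\gamma^2)\right],\qquad
\kappa=\frac{z^2}{2\langle h^2\rangle}\left\langle\frac{Q}{(\Lambda+\nu)^4}\right\rangle\;} \tag{4.10}
$$

All quantities in $\kappa$ refer to equilibrium. The velocity dependence of the collision frequency has been kept exactly.

### C. The Sign of the Coefficient

The series (4.9) alternates, but its sign follows from a simple criterion: *if $q$ is a strictly decreasing function of $\sin^2\varphi$ at fixed $v$, then $Q(v)>0$.*

To prove this, put $\tilde q(\varphi)=q(\varphi+\pi/2)$, whose Fourier coefficients are $(-1)^kq_k$. Using $\int_0^\pi(\sin k\varphi/\sin\varphi)^2d\varphi=\pi k$ term by term, we find

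$$
Q=-\frac1{2\pi^2}\int_0^\pi\!\!\int_0^\pi
\frac{[q(\varphi)-q(\varphi')]\,[\tilde q(\varphi)-\tilde q(\varphi')]}{\sin^2(\varphi-\varphi')}\,d\varphi\,d\varphi'. \tag{4.11}
$$

If $q$ decreases with $\sin^2\varphi$, then $\tilde q$ increases with it. The numerator is then negative almost everywhere, which proves the claim.

The criterion expresses the tendency of the relative velocity in a collision to lie along the velocity of the disk itself. This tendency correlates the two ends of a flight.

### D. Identical Disks

We solve Eqs. (4.5) and (4.6) by expanding in Sonine polynomials,

$$
h=\psi_0+h_1\psi_1+h_2\psi_2+\cdots,\qquad \psi_j=(-1)^jL_j(v^2/2),
$$

where $L_j$ is the Laguerre polynomial. The Appendix gives all matrix elements in closed form. It also proves that $Q(v)>0$ for every $v>0$ in each of the three approximations below. With $w=\Lambda/\ln z$, they give:

| Highest polynomial | $z$ | $\Lambda$ | $h_1$ | $h_2$ | $w$ | $\kappa$ |
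|---|---|---|---|---|---|---|
| $\psi_0$ | 2.156 | 3.311 | – | – | 4.311 | 0.0184 |
| $\psi_1$ | 2.098 | 3.506 | 0.388 | – | 4.732 | 0.0179 |
| $\psi_2$ | 2.093 | 3.497 | 0.395 | 0.035 | 4.735 | 0.0179 |

The first value of $w$ is the front speed of the clock model [9]. The expansion settles rapidly, and the next coefficient is $h_3\approx0.001$. We conclude that $\kappa\approx0.018$. As usual for Sonine expansions, the accuracy is judged from successive orders; we have not bounded the truncation error rigorously.

The Boltzmann viscosity of hard disks is $\eta=1.022\,nk_BT/\bar\nu$ [11], so $\alpha=0.511\,\gamma^2/\bar\nu$ at leading order. Restoring units,

$$
\lambda_1+\lambda_{4N}+\alpha\simeq-0.009\,\gamma^4/\bar\nu^3. \tag{4.12}
$$

### E. A Gas Containing One Large Disk

The bound of Ref. [5] also covers unequal radii and masses. This provides a case in which no truncation is needed. Give one disk a diameter $\sigma'$, keeping its mass equal to one. Its mean collision frequency is $\bar\nu'=\bar\nu(\sigma+\sigma')/(2\sigma)$.

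To leading order in $\ell$, the branch that stays on this disk grows at the rate $\bar\nu'\ell$. A branch that leaves it grows at most at the rate $w\bar\nu\ell$, and does not return when $N\to\infty$. The large disk therefore determines both $\lambda_1$ and $\lambda_1^\sharp$ if $\sigma'>(2w-1)\sigma\approx8.5\,\sigma$.

Equation (3.8) then holds with an ordinary time average along the path of this disk. The derivation of Eq. (4.10) carries over with $z=1$, $\Lambda=0$ and $h=H=1$, because only one outgoing disk is followed. In units with $\bar\nu'=1$, Eq. (4.7) becomes

$$
q=\frac1{\sqrt2}\,(1+v^2\cos^2\varphi)\,e^{-v^2\sin^2\varphi/2}. \tag{4.13}
$$

For $v>0$, both factors decrease strictly with $\sin^2\varphi$. The criterion of Sec. IV C thus proves that the leading coefficient is positive:

$$
\Delta_1\simeq-\kappa'\alpha\,(\gamma/\bar\nu')^2,\qquad \kappa'=\tfrac12\langle Q/\nu^4\rangle>0. \tag{4.14}
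$$

Quadrature gives $\kappa'\approx0.23$.

### F. A Light Sphere in Three Dimensions

For $d=3$, consider one sphere much lighter than the others. It collides much more often than they do, so it determines the outermost pair. We work to leading order in the mass ratio, taking $\gamma\to0$ first. The heavy spheres then act as scatterers carried by the flow, while the light sphere has a Maxwellian distribution of speeds. This is a sheared version of the Lorentz gas, whose field-driven form was treated in Ref. [12].

Let a flight start with peculiar velocity along the unit vector $\mathbf k$, and with $\delta\mathbf v$ along a unit vector $\mathbf e\perp\mathbf k$. By Eqs. (2.2) and (3.1), it ends with

$$
\hat{\mathbf g}\propto(1-\gamma\tau\mathsf c)\mathbf k,\qquad \delta\mathbf r\propto(1+\epsilon\mathsf c)\mathbf e.
$$

Only the part of $\delta\mathbf r$ perpendicular to $\hat{\mathbf g}$ is amplified by the collision. The mean logarithm of its amplification factor does not depend on its direction, because the azimuth of the impact parameter is uniform. Apart from terms common to $\mathsf L$ and $\mathsf L^\sharp$, each flight therefore contributes

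$$
\ln|\hat{\mathbf g}\times(1+\epsilon\mathsf c)\mathbf e|
=\ln|\hat{\mathbf g}\times\mathbf e|
+\epsilon\,\frac{\mathbf e\cdot\mathsf c\mathbf e-(\hat{\mathbf g}\cdot\mathbf e)(\hat{\mathbf g}\cdot\mathsf c\mathbf e)}{|\hat{\mathbf g}\times\mathbf e|^2}+O(\epsilon^2). \tag{4.15}
$$

Here $\hat{\mathbf g}\cdot\mathbf e=-\gamma\tau e_xk_y+O(\gamma^2)$, so the whole expression is $O(\gamma^2)$. The distributions of $\mathbf e$ for the two propagators differ by $O(\epsilon)$, which affects $\Delta_1$ only beyond fourth order.

Subtracting the expression with $\mathsf c^{\rm T}$ leaves $\epsilon\gamma\tau\,e_xk_y(k_xe_y-k_ye_x)$ at leading order. For an isotropic orthonormal pair, the mean of $e_xe_yk_xk_y$ is $-1/30$ and that of $e_x^2k_y^2$ is $2/15$. The mean contribution of a flight is thus $-\alpha\gamma^2\tau^3/36$.

At speed $v$, flights occur at the rate $\nu(v)=\bar\nu'v/\langle v\rangle$, where $\bar\nu'$ now refers to the light sphere. The mean of $\tau^3$ is $6/\nu^3$. Since $\langle v\rangle^2\langle v^{-2}\rangle=8/\pi$ in three dimensions,

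$$
\Delta_1\simeq-\frac{\alpha\gamma^2}{6}\langle\nu^{-2}\rangle=-\frac{4}{3\pi}\,\alpha\,(\gamma/\bar\nu')^2. \tag{4.16}
$$

## V. DISCUSSION

Within kinetic theory, the order $\gamma^4$ in the bound of Ref. [5] cannot be improved, even in the thermodynamic limit. In all three gases the outermost exponents sum to less than $-\alpha$.

The deviation is a product of two rotations. The antisymmetric part of the force $\alpha\gamma\mathsf c\,\delta\mathbf r$ turns the deviation vector by an angle of order $\alpha\gamma\tau^2$, in opposite senses for $\mathsf L$ and $\mathsf L^\sharp$. The vorticity turns the direction of the next collision by $\gamma\tau/2$. The vorticity thus plays a role similar to that of the magnetic field in Ref. [4].

These rotations matter only because the collision directions at the two ends of a flight are correlated. If $q$ did not depend on $\varphi$, then $Q$ would vanish. The white-noise interactions of Ref. [7] have no such memory, which accounts for the different conclusion reached there.

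The result also fixes the systematic error of the method of Ref. [1]. The viscosity inferred from the outermost pair is

$$
\eta_{\rm pair}=-\frac{2nk_BT}{\gamma^2}\,(\lambda_1+\lambda_{4N})=\eta(\gamma)\left[1+\kappa\tilde\gamma^2+O(\tilde\gamma^4)\right]. \tag{5.1}
$$

For identical disks the leading correction is below half a percent even at $\tilde\gamma=1/2$. An effect of this size is easily missed in a simulation.

We have not calculated the coefficients for the inner pairs, or for identical spheres in three dimensions. At finite density, Eq. (4.10) has relative corrections of order $1/|\ln\tilde n|$. Finally, we have treated constant friction. The results extend to the isokinetic thermostat to the extent that the two are equivalent for $N\to\infty$, as argued in Refs. [5,13].

## APPENDIX

**Matrix elements.** The $\psi_j$ are orthonormal with respect to $M$, and have the generating function

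$$
G_\zeta=\sum_j\zeta^j\psi_j=\frac1{1+\zeta}\exp\frac{\zeta v^2}{2(1+\zeta)}.
$$

At a fixed collision normal, $G_\zeta$ factorizes into normal and tangential parts. The collision exchanges the normal velocities, and its rate is proportional to their absolute difference.

One factor of $G_\zeta$ turns the one-dimensional Maxwellian into a normalized Gaussian of variance $1+\zeta$. One factor of $G_\zeta G_{\zeta'}$ turns it into $(1-\zeta\zeta')^{-1/2}$ times a normalized Gaussian of variance $(1+\zeta)(1+\zeta')/(1-\zeta\zeta')$. Independent normal velocities with variances $T_1$ and $T_2$ give the mean rate $\sqrt{(T_1+T_2)/2}$.

Applying these facts to the terms $h(\mathbf v')$, $h(\mathbf u')$ and $\nu h$, in that order, we find

$$
\langle G_\zeta\,(zK-\nu)G_{\zeta'}\rangle=\sqrt{1+\frac{\zeta+\zeta'}2}
\left[\frac{z}{(1-\zeta\zeta')^{1/2}}+\frac{z}{1-\zeta\zeta'}-\frac1{(1-\zeta\zeta')^{3/2}}\right]. \tag{A1}
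$$

Put $d_0=2z-1$, $d_1=3(z-1)/2$ and $d_2=(11z-15)/8$. The leading block of $zK-\nu$ is

$$
\begin{pmatrix}
d_0&\frac{d_0}4&-\frac{d_0}{32}\\[2pt]
\frac{d_0}4&d_1-\frac{d_0}{16}&\frac{d_1}4+\frac{3d_0}{128}\\[2pt]
-\frac{d_0}{32}&\frac{d_1}4+\frac{3d_0}{128}&d_2-\frac{d_1}{16}-\frac{15d_0}{1024}
\end{pmatrix}. \tag{A2}
$$

Together with Eq. (4.6), this gives the values of $z$, $\Lambda$, $h_1$ and $h_2$ in Sec. IV D.

**The angular function.** Write $h=c_0+c_1v^2+c_2v^4$. In the axes of Eq. (4.7), the two squared outgoing speeds are

$$
\tfrac12(a^2+\xi^2)+b^2\pm\left[\tfrac12(a^2-\xi^2)\cos2\theta+(a-\xi)\,b\sin2\theta\right].
$$

Here $\sin\theta$ is uniform on $[-1,1]$, so $\cos^22\theta$ has mean $7/15$ and $\sin^22\theta$ has mean $8/15$. With $X=a^2$ and $Y=b^2$, the integral over $\xi$ gives

$$
q=\sqrt2\,e^{-Y/2}(c_0P_0+c_1P_1+c_2P_2), \tag{A3}
$$

where

$$
\begin{aligned}
P_0&=1+X,\\
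P_1&=\tfrac12X^2+X+\tfrac32+Y(1+X),\\
P_2&=\tfrac{11}{30}X^3+\tfrac{19}{30}X^2+\tfrac{19}{10}X+\tfrac{11}2
+Y\left(\tfrac{23}{15}X^2+\tfrac{26}5X+\tfrac{23}5\right)+Y^2(1+X).
\end{aligned}
$$

At fixed $X+Y=v^2$, we have $-dq/dY=\sqrt2\,e^{-Y/2}\sum_jc_jD_j$, with $D_j=\tfrac12P_j+\partial_XP_j-\partial_YP_j$. Explicitly,

$$
\begin{aligned}
D_0&=\tfrac12(3+X),\\
D_1&=\tfrac14(X^2+2X+3)+\tfrac12Y(3+X),\\
D_2&=\tfrac1{60}(11X^3-7X^2-179X+3)+Y\left(\tfrac{23}{30}X^2+\tfrac{11}3X+\tfrac{11}2\right)+\tfrac12Y^2(3+X).
\end{aligned}
$$

Only two terms are negative. They are compensated by $c_0X/2$ and $c_1X^2/4$ whenever

$$
c_0>0,\qquad 0\le c_2\le\min(c_0/6,\,2c_1). \tag{A4}
$$

Under this condition, Sec. IV C gives $Q(v)>0$ for all $v>0$. The two lower approximations have $c_2=0$ and satisfy it. The highest has $(c_0,c_1,c_2)=(0.639,\,0.163,\,0.00435)$, so $c_2$ is more than twenty times below the limit.

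**The remaining integral.** With $E=v^2/2$, we have $X=E(1+\cos2\varphi)$ and $Y=E(1-\cos2\varphi)$. The $q_k$ follow from Eq. (A3) and the Bessel expansion

$$
e^{-Y/2}=e^{-E/2}\Big[I_0(E/2)+2\sum_{k\ge1}I_k(E/2)\cos2k\varphi\Big].
$$

In the same way, $\nu=2^{-1/2}e^{-E/2}[(1+E)I_0(E/2)+EI_1(E/2)]$.

The average in Eq. (4.10) is an integral with weight $e^{-E}$. We evaluated it by hand with the five-point Gauss–Laguerre rule. For the highest approximation the values are:

| $E$ | Weight | $\nu$ | $q_0$ | $Q$ |
|---|---|---|---|---|
| 0.2636 | 0.5218 | 0.797 | 1.490 | 0.1710 |
| 1.4134 | 0.3987 | 1.136 | 2.513 | 5.539 |
| 3.5964 | 0.07594 | 1.623 | 4.979 | 35.62 |
| 7.0858 | 0.003612 | 2.200 | 10.41 | 136.5 |
| 12.641 | 0.0000234 | 2.893 | 23.25 | 599 |

They give $\langle Q/(\Lambda+\nu)^4\rangle=0.00947$. With $\langle h^2\rangle=1.158$, this yields $\kappa=0.0179$.

The table also tests the truncation directly. The untruncated equation (4.5) requires $h=zq_0/(\Lambda+\nu)$. The polynomial satisfies this to about $0.1\%$ at the first four nodes, which carry $99.9\%$ of the integral.
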